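# Thickness Limits of Irregular Strut Networks

Claude

*Autonomous unpublished manuscript*

*Long-range wiring forces straight struts to be thin, wherever the nodes are placed.*

## Abstract

In the geometric Erdős–Rényi model of irregular metamaterials, connection probability decays with distance with exponent $\alpha$, and simulations show that straight struts overlap as they thicken or are strained. We bound the largest overlap-free strut radius over **all** placements of the $N$ nodes in a unit cube. For $\alpha\le3$, the optimal radius under load is $N^{-1+o(1)}$. Even at rest it cannot exceed $N^{-2/3+o(1)}$, far below the $N^{-1/2}$ available to curved edges. For $\alpha>3$, the optimal radius at rest is $N^{-\max\{1/3,\,1-\alpha/6\}+o(1)}$, and curving the edges does not improve the exponent. The optimal exponent therefore jumps at $\alpha=3$.

## Introduction

Wytock et al. [1] proposed a spatial version of the Erdős–Rényi model as a template for irregular metamaterials. With nodes at random positions, they found numerically that overlaps between edges grow linearly with the edge radius and with non-affine strain. They identified volume exclusion under load as an open frontier. Their results leave open how much of the obstruction a designer could remove by repositioning nodes or deleting edges.

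Related work on physical networks has studied relaxed layouts with flexible links [2] and the jamming and bundling of randomly added straight links [3,4]. In geometry, Kolmogorov and Barzdin [5] showed that every bounded-degree graph fits in the unit cube with *curved* edges of radius of order $N^{-1/2}$, and that this is optimal for random graphs. Gromov and Guth [6] noted that straight edges between random points attain only order $N^{-2}$. Grid-drawing results [7–9] optimize straight-line layouts, but only require edges not to cross. For straight edges with optimized node positions, we know of no earlier upper bound below $N^{-1/2}$ and no result under load.

This article has two goals: (i) to establish limits on strut thickness that no layout can evade, and (ii) to construct layouts that attain them. We first formulate the design problem, then state the results and the cases that remain open. Complete proofs are in the Supplementary Information.

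## Geometry-Endowed Networks Under Load

**The network model.** Following Ref. [1], choose $N=\lfloor\rho S^3\rfloor$ distinct sites uniformly from a periodic $S\times S\times S$ grid, with $0<\rho<1$ fixed. The graph $G$ joins nodes $i,j$ independently with probability
$$p_{ij}=\min\{1,\,A r_{ij}^{-\alpha}\},$$
where $r_{ij}$ is their periodic Manhattan distance and $\alpha\ge0$ is fixed. We assume that the expected degree satisfies $k\to\infty$ and $k=N^{o(1)}$. This includes the regime $k\asymp\ln N$ in which Ref. [1] measured overlaps. We write "whp" for "with probability tending to one".

**Layouts.** A *layout* assigns arbitrary positions $x_i\in[0,1]^3$ to the nodes and draws the edges as segments. The positions need not resemble the sites that generated $G$. An *element* is a node or an edge, and two elements are *disjoint* if they share no node. The *clearance* is the least distance between disjoint elements. Balls and rods of radius $d$ obey volume exclusion when the clearance is at least $2d$. As in Refs. [3,6], rods that share a node are exempt.

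**Loads.** A *load of size* $\varepsilon$ is a displacement of the nodes satisfying
$$|u_i-u_j|\le\varepsilon\,|x_i-x_j|\qquad\text{for all }i,j,$$
with the struts remaining straight. The shear profile of Ref. [1], with amplitude $\sigma$ voxels, is a load of size $2\sigma/S$.

A layout is $(d,\varepsilon)$-*safe* if its clearance is at least $2d$ after every load of size $\varepsilon$. Let $d^*(G,\varepsilon)$ be the supremum of $d$ over all such layouts. The case $\varepsilon=0$ describes the network at rest.

## Optimal Strut Thickness

**Dependence on the decay exponent.**

> **Theorem 1.** The following hold whp.
>
> (a) If $\alpha\le3$, $\varepsilon=N^{-o(1)}$, and $\varepsilon\le c/(k+\ln N)^2$ for a small constant $c>0$, then $d^*(G,\varepsilon)=N^{-1+o(1)}$.
>
> (b) If $\alpha\le3$, then $N^{-1-o(1)}\le d^*(G,0)\le N^{-2/3+o(1)}$.
>
> (c) If $\alpha>3$, then $d^*(G,0)=N^{-\theta+o(1)}$ with $\theta=\max\{1/3,\,1-\alpha/6\}$. The same holds if edges may curve.

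The upper bound in (a) also applies to all larger loads. Just above $\alpha=3$ the exponent at rest approaches $1/2$, whereas at $\alpha=3$ it is at least $2/3$. The mechanism is that, for $\alpha>3$, long edges are rare enough for chains of neighboring nodes to serve as bends.

**A layout that tolerates load.** The lower bounds in (a) and (b) come from an explicit construction valid for every graph.

> **Theorem 2.** Every $\chi$-colorable graph on $N$ nodes has a $(d,\varepsilon)$-safe layout with
> $$d=\frac1{2000\chi^2N},\qquad \varepsilon=\frac1{2000\chi^2}.$$

For $k\asymp\ln N$, this gives a radius of order $1/(N\ln^2N)$ that survives every strain up to order $1/\ln^2N$.

**Deleting edges does not help.** Call a pair of nodes *long* if $r_{ij}\ge S^{1-\eta}$.

> **Theorem 3.** Let $\alpha\le3$, fix $0<\eta<1/10$, let $\varepsilon=\varepsilon(N)\in[0,1]$, and suppose that
> $$d\ge\min\{\varepsilon^{-4}N^{-1+7\eta},\;N^{-2/3+3\eta}\}.$$
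> Then whp every spanning subgraph of $G$ with a $(d,\varepsilon)$-safe layout has at most $24N/\eta$ long edges.

For $\alpha<3$, almost all edges are long. Under the loads of Theorem 1(a), optimization thus replaces the linear overlap law of Ref. [1] by a threshold. No edge need be deleted when $d\le N^{-1-\eta}$, and all but a vanishing fraction must be deleted when $d\ge N^{-1+\eta}$, for any fixed $\eta>0$.

**Bounded degree.** The argument also shows that the Kolmogorov–Barzdin theorem fails for straight edges.

> **Corollary 4.** For fixed $\Delta\ge217$, a uniformly random $\Delta$-regular graph whp satisfies
> $$d^*(G,0)\le N^{-2/3+36/\Delta}=o(N^{-1/2}).$$
> For fixed $0<\varepsilon\le1$, it whp satisfies $d^*(G,\varepsilon)\le\varepsilon^{-4}N^{-1+84/\Delta}$.

## Challenges and Opportunities

Two cases remain open. We have not determined the exponent at rest for $\alpha\le3$, which lies between $2/3$ and $1$. Nor have we shown that the radius in Theorem 1(c) can be retained under load.

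Our loads are worst-case displacement fields. Restricting them to the elastic response of a particular material may permit thicker struts, although the bounds at rest would still apply.

## Final Remarks

For $\alpha\le3$, straight struts of a common radius occupy a volume fraction of at most $N^{-1/3+o(1)}$ at rest, and at most $N^{-1+o(1)}$ if they must tolerate the loads above. Repositioning the nodes cannot change this. Bulk materials with such long-range connectivity require curved edges or additional joints.

---

# Supplementary Information

## S1. Basic estimates

Below, $c$ and $C$ are positive constants that may change between occurrences, and $N$ is large. The number of sites at distance $r$ from a given site is $O(r^2)$, and is of order $r^2$ for $r\le S/2$. Summing the connection probabilities gives
$$A\asymp kS^{\alpha-3}\ \ (\alpha<3),\qquad A\asymp k/\ln S\ \ (\alpha=3),\qquad A\asymp k^{\alpha/3}\ \ (\alpha>3).$$
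For every arrangement of the sites,
$$\sum_jp_{ij}\le Ck,\qquad\text{and, if }\alpha>3,\qquad\sum_{j:\,r_{ij}>r}p_{ij}\le CAr^{3-\alpha}.\tag{S1}$$
By Chernoff's bound, whp the maximum degree satisfies $\Delta\le C(k+\ln N)=N^{o(1)}$. Since $\chi\le\Delta+1$, Theorem 2 gives the lower bounds in Theorem 1(a,b).

## S2. Proof of Theorem 2

We combine the moment curve [7] with grouping by color [8]. Number the nodes so that their colors $\gamma_i\in\{1,\dots,\chi\}$ are nondecreasing, and set
$$t_i=\frac i{2N}+\frac{\gamma_i-1}{2\chi},\qquad x_i=(t_i,t_i^2,t_i^3).$$

Two disjoint elements involve $n\le4$ nodes, at most two of each color. Their parameters $s_1<\dots<s_n$ therefore satisfy
$$s_{i+1}-s_i\ge\frac1{2N},\qquad s_{i+2}-s_i\ge\frac1{2\chi}.$$
Consequently, if a function on these nodes has first divided differences bounded by $M$, its divided differences of orders one to three are bounded by $16\chi^2M$.

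Suppose $n=4$. For smaller $n$, the same argument applies to the first $n-1$ rows and coordinates. The divided differences $x[s_1,s_2]$, $x[s_1,s_2,s_3]$ and $x[s_1,\dots,s_4]$ are the rows of
$$\begin{pmatrix}1&s_1+s_2&s_1^2+s_1s_2+s_2^2\\0&1&s_1+s_2+s_3\\0&0&1\end{pmatrix},$$
whose inverse has norm less than $8$.

A load $u$ has first divided differences at most $4\varepsilon$, because $|x_i-x_j|\le4|t_i-t_j|$. It changes the matrix by at most $64\sqrt3\,\chi^2\varepsilon<1/16$ in norm. The perturbed inverse thus has norm at most $16$.

Let $g$ equal $1$ on the nodes of one element and $0$ on those of the other. Its divided differences are at most $32\chi^2N$. Hence there is a vector $w$ with
$$|w|\le16\sqrt3\cdot32\chi^2N<1000\chi^2N$$
such that $w\cdot(x+u)$ and $g$ have equal divided differences $[s_1,\dots,s_j]$ for $2\le j\le n$. By Newton's interpolation formula, these functions differ by a constant on the $n$ nodes. The displaced elements therefore lie in parallel planes at distance $1/|w|>2d$. ∎

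## S3. Overlaps in dense sets of struts

Fix $N$ distinct points in the unit cube, and let $H$ be a set of at least $fN^2$ segments joining them.

**Lemma S1 (under load).** *Let $0<d,\varepsilon\le1$. Say that two segments with no common endpoint conflict if some load of size $\varepsilon$ brings them closer than $2d$. If $\varepsilon^4f^3dN\ge C$, some member of $H$ conflicts with at least $N$ others.*

*Proof.* We may take $f=|H|/N^2$. A *hinge* consists of two segments $xy,xy'\in H$ with $\angle yxy'\le\varepsilon$. Its apex is $x$ and its base is $\{y,y'\}$.

Divide the directions at each node into $O(\varepsilon^{-2})$ classes of angular diameter at most $\varepsilon$. The hypothesis makes $\varepsilon^2fN$ large, so by convexity there are at least $c\varepsilon^2f^2N^3$ hinges.

For each base, divide space into at most $8/d$ wedges of opening at most $d$ about the line $yy'$. Classify the hinges by their base and the wedge containing their apex. There are at most $4N^2/d$ classes. The hypothesis also makes $\varepsilon^2f^2dN$ large, so convexity gives at least $c\varepsilon^4f^4dN^4$ pairs of distinct hinges in a common class.

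Consider such a pair, with apexes $x,x'$. We claim that $xy$ conflicts with $x'y'$, or $xy'$ conflicts with $x'y$.

If an apex lies on the line $yy'$, one base point lies on the segment from that apex to the other base point, and the claim follows. Otherwise, rotate $x'$ about this line into the half-plane of $x$, obtaining $x''$ with $|x'-x''|\le\sqrt3\,d$. Compare the base angles of the triangles $xyy'$ and $x''yy'$.

*Crossing case.* Suppose one triangle has the larger angle at $y$ and the other has the larger angle at $y'$. Then $xy$ meets $x''y'$, or $xy'$ meets $x''y$. Rotating back leaves a distance of at most $\sqrt3\,d<2d$.

*Nested case.* Otherwise, after exchanging the roles of $x$ and $x'$ if necessary, $x''$ lies in the triangle $xyy'$. Put $R=|x-x''|$. If $R=0$, the claim is immediate.

If $R>0$, the vector $x-x''$ is a nonnegative combination of $x''-y$ and $x''-y'$, so it makes an angle of at most $\varepsilon$ with each. It follows that $|x-y|,|x-y'|\ge R$, and that
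$$x^*=x''+R\,\frac{x''-y}{|x''-y|}\qquad\text{satisfies}\qquad|x^*-x|\le\varepsilon R.$$
Also $|x-x'|\ge R$, since rotation into a common half-plane minimizes distance. Thus
$$u(z)=(x^*-x)\max\{0,\,1-|z-x|/R\}$$
is a load of size $\varepsilon$ that moves $x$ to $x^*$ and fixes $x',y,y'$. The segment $x^*y$ passes through $x''$, within $\sqrt3\,d$ of $x'$. This proves the claim.

Each conflicting pair arises from at most four pairs of hinges, one for each choice of base. Dividing the resulting count by $|H|$, some segment has at least $c\varepsilon^4f^3dN^2\ge N$ conflicts. ∎

**Lemma S2 (at rest).** *Let $1/N\le\delta\le1$. Suppose the points are at least $\delta$ apart, and each member of $H$ is at least $\delta$ from every point other than its endpoints. If $f\delta\ge CN^{-2/3}\ln N$, some member of $H$ is closer than $\delta$ to at least $N$ members sharing no endpoint with it.*

*Proof.* We use a second-moment count of tube overlaps, in the manner of Córdoba [10].

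Some dyadic length class $[\ell,2\ell]$, with $\ell\le\sqrt3$, contains at least $f_1N^2$ segments, where $f_1=cf/\ln N$. In the graph formed by this class,
$$\sum_v\sum_{w\sim v}\deg w=\sum_w(\deg w)^2\ge4f_1^2N^3.$$
Hence $h\ge2f_1^2N^2$ of its segments touch the neighborhood of a single node. They all lie in a ball of radius $4\ell$.

Keep these segments and rescale by $1/\ell$. Their lengths are now in $[1,2]$, and their distances from other nodes are at least $\delta/2$. Put $t=\delta/20$, and let $n(P)$ count the segments within $t$ of a point $P$.

At most two of the segments counted by $n(P)$ make an angle of at most $t$ with any given axis. Indeed, such segments lie within $3t$ of the line through $P$ along that axis. Their projections onto this line have length at least $1/2$ and come within $t$ of $P$. If two projections had overlapping interiors, an endpoint belonging to only one of the segments would be within $6t<\delta/2$ of the other. The interiors are therefore disjoint, which allows at most two segments.

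It follows that, for $\varphi\ge t$, at most $Cn(P)\varphi^2/t^2$ ordered pairs of segments near $P$ make an angle of at most $\varphi$. We have $\int n\asymp t^2h$, and $n$ is supported in a ball of radius $5$, so $\int n^2\ge ct^4h^2$.

Choose $\varphi=c_0t^2\sqrt h$ with $c_0$ small. The hypothesis ensures that $\varphi\ge t$. Pairs at angles greater than $\varphi$ contribute at least
$$ct^4h^2-C\varphi^2h\ge c't^4h^2$$
to $\int n^2$. The radius-$t$ tubes of any such pair intersect in volume at most $Ct^3/\varphi$. There are thus at least $ct^3h^{5/2}$ intersecting pairs.

Some tube therefore meets at least $ct^3h^{3/2}\ge c(\delta f_1N)^3\ge3N$ others. At most $2N$ of these share an endpoint with it. In the original units, the distances are at most $2t\ell<\delta$. ∎

## S4. Proofs of Theorem 3, Corollary 4, and the upper bounds for α ≤ 3

We pass to arbitrary layouts using the container method of Kleitman and Winston [11]. Counting has previously been used to rule out planar straight-line representations in Ref. [12].

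**Lemma S3.** *Fix $0<\eta<1/10$ and put $f=N^{-2\eta}$. Suppose that either*

- *(L) $0<\varepsilon\le1$ and $d=\varepsilon^{-4}N^{-1+7\eta}\le1$, or*
- *(R) $\varepsilon=0$ and $d=N^{-2/3+3\eta}$.*

*There is a family of at most $N^{11N}$ graphs, each with at most $2fN^2$ edges, such that every $N$-node graph with a $(d,\varepsilon)$-safe layout is a subgraph of a member.*

*Proof.* Round all coordinates down to multiples of $N^{-3}$. There are at most $N^{10N}$ rounded layouts.

In case (L), $\varepsilon\ge N^{-1/4}$ and the nodes are at least $2/N$ apart, so rounding is a load of size at most $\varepsilon/4$. The rounded layout is $(d,\varepsilon/2)$-safe, since $\varepsilon/4+(\varepsilon/2)(1+\varepsilon/4)\le\varepsilon$. In case (R), the rounded layout has clearance at least $d$.

Fix a rounded layout arising in this way.

- In case (L), let $\Omega$ consist of all node pairs, with conflicts as in Lemma S1 for loads of size $\varepsilon/2$.
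- In case (R), let $\Omega$ consist of the pairs whose segments stay at least $d$ from all other nodes. Disjoint pairs conflict when their segments are closer than $d$.

The edge set $I$ of the graph is a conflict-free subset of $\Omega$. By Lemma S1 or S2, every subset of $\Omega$ of size at least $fN^2$ has a member in conflict with at least $N$ other members.

Start with $Z=\Omega$. While $|Z|\ge fN^2$, select a member $e$ with the most conflicts in $Z$, breaking ties by a fixed order. If $e\notin I$, delete it. If $e\in I$, record it and delete it together with everything in conflict with it.

At most $N/2$ members are recorded, so there are at most $N^N$ possible records. The record determines the entire run, and hence the final set $Z$. The union of $Z$ and the record contains $I$ and has at most $2fN^2$ members. ∎

**Proof of Theorem 3.** Safety is preserved when $d$ or $\varepsilon$ decreases, so we may assume (L) or (R). Condition on the sites. By Section S1, each long pair has
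$$p_{ij}\le AS^{-\alpha(1-\eta)}\le CkN^{-1+\eta}.$$
A fixed member of the family in Lemma S3 thus contains on average $\mu\le CkN^{1-\eta}$ long edges of $G$. For $m=\lfloor24N/\eta\rfloor+1$, the probability that it contains at least $m$ is at most
$$(e\mu/m)^m\le N^{-\eta m/2}\le N^{-12N}.$$
A union bound over the $N^{11N}$ members completes the proof. ∎

**Upper bounds in Theorem 1(a,b).** The expected number of long edges is $(1-o(1))kN/2$ for $\alpha<3$, and at least $c\eta kN$ for $\alpha=3$. Edges on disjoint pairs of sites are negatively correlated, so the variance is at most $Ck$ times the mean. By Chebyshev's inequality, whp the count exceeds half its mean, which exceeds $24N/\eta$ because $k\to\infty$. Theorem 3 then excludes a safe layout of $G$. Letting $\eta\to0$ gives both bounds. ∎

**Proof of Corollary 4.** Take $\eta=12/\Delta$; the second bound is trivial if it exceeds $1$. By Lemma S3, the number of $\Delta$-regular graphs with a safe layout at either stated radius is at most
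$$N^{11N}\left(\frac{4efN}{\Delta}\right)^{\Delta N/2}=N^{\Delta N/2-N}e^{O(N)}.$$
The total number of labeled $\Delta$-regular graphs, for $\Delta N$ even, is $N^{\Delta N/2}e^{O(N)}$ [13]. The ratio tends to zero. ∎

## S5. Upper bound for α > 3

Packing the nodes gives $d\le CN^{-1/3}$. It remains to treat $3<\alpha<4$, where we use the bisection argument of Ref. [5]. Edges may be curved in this section. Put $M=N^{2-\alpha/3}$ and fix a small $\eta>0$.

**A large local component.** Let $G_1\subseteq G$ consist of the pairs with $p_{ij}=1$. Tile a maximal sub-box of the grid by cubes of side $\lfloor A^{1/\alpha}/4\rfloor$, which tends to infinity and is $N^{o(1)}$. Nodes in equal or face-adjacent cubes are joined in $G_1$.

The occupied sites can be coupled whp to contain an independent sample of density $\rho/2$. Each cube meets this sample independently, with probability tending to one. In site percolation on a growing box with density sufficiently close to one, a single cluster whp contains at least half the sites [14]. Thus $G_1$ has a component with $n=N^{1-o(1)}$ nodes.

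**Large cuts.** Put $s=\lceil N^{\alpha/3-1+\eta}\rceil$. Partition this component into connected parts with between $s$ and $(\Delta+1)s$ nodes. To do so, repeatedly cut a minimal rooted subtree with at least $s$ nodes from a spanning tree, and merge the remainder into the last part. There are at most $MN^{-\eta}$ parts, and they depend only on the sites.

Every pair has $p_{ij}\ge S^{-\alpha}$. Two disjoint unions of parts, each with at least $n/4$ nodes, are therefore joined by at least $MN^{-o(1)}$ edges, except with probability $\exp(-MN^{-o(1)})$. There are at most $3^{MN^{-\eta}}$ choices, so whp this holds for all of them.

Given a layout, choose a plane that bisects the component. If the parts split by the plane contain at least $n/5$ nodes, there are at least $MN^{-\eta-o(1)}$ such parts, each with an edge crossing the plane. Otherwise, the unsplit parts on each side contain at least $n/4$ nodes. In either case, at least $MN^{-\eta-o(1)}$ edges cross the plane.

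A fraction at least $1/(2\Delta)$ of these edges are pairwise disjoint. Their crossing points are at least $2d$ apart in a planar section of the cube, so they number at most $C/d^2$. Letting $\eta\to0$ gives
$$d\le M^{-1/2}N^{o(1)}=N^{-(1-\alpha/6)+o(1)}.\qquad∎$$

## S6. Construction for α > 3

We stretch the neighborhood of each sufficiently long edge along a polygonal wire, whose bends are existing nodes of $G$. The routing draws on three-dimensional circuit layouts [5,15] and random intermediate destinations [16]. The final perturbation follows Ref. [6].

Fix an integer $J\ge3$ and set
$$b=\lceil(2S)^{1/J}\rceil,\qquad B=6J,\qquad\lambda=\lceil\max\{1,S^{2-\alpha/2}\}\rceil.$$
Then $r_{ij}\le b^J\le CS$ and $\lambda S\asymp N^\theta$. Constants $C$ may now depend on $J$, but exponents written $b^{O(1)}$ depend only on $\alpha$. Any factor $N^{o(1)}$ is eventually smaller than $b$. The length of an edge of $G$ means $r_{ij}$.

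Fold the periodic grid by replacing each coordinate $z$ with $\min\{z,S-z\}$. This does not increase distances and puts at most eight nodes at each position. Divide the folded grid into cubic *cells* of side $b^2$, and let $z(v)\in\mathbb Z^3$ index the cell of node $v$.

**Step 1: clusters are small.** Call an edge *far* if its length exceeds $b$. Let $W$ be the set of endpoints of far edges, and let $U$ be the set of nodes within graph distance $B$ of $W$. A *cluster* is a component of $G[U]$.

There is a constant $q$ such that whp every cluster has fewer than $q$ nodes of $W$. To see this, suppose a cluster has at least $q$. Any nonempty proper subset of its $W$-nodes is within graph distance $2B+1$ of another of its $W$-nodes. We can thus grow a connected subgraph with $q$ nodes of $W$ and at most $(2B+1)q$ nodes in all.

Add a far edge at each of these $q$ nodes. These far edges contain a forest with at least $q/2$ edges, which extends to a spanning tree on at most $(2B+2)q$ nodes. By (S1), the expected number of such trees is at most
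$$CN(Ck)^{(2B+2)q}(CAb^{3-\alpha})^{q/2}=N^{1-(\alpha-3)q/(6J)+o(1)}.$$
This tends to zero for large $q$. In particular, whp every cluster has at most $q(\Delta+1)^B\le b$ nodes.

Deleting its far edges splits a cluster into *fingers*. Each finger contains a node of $W$, so there are at most $q$ per cluster. Choose a root in each finger $F$, and let $z(F)$ be the cell of the root.

The *level* $j(K)\le J$ of a cluster $K$ is the least $j$ such that all its edges have length at most $b^j$. The cell indices in $K$ differ by at most $b^{j(K)}$ in each coordinate. Let $z(K)$ be one of these indices.

**Step 2: wires.** For each cluster $K$ and each $j\le j(K)$, choose $\xi_{K,j}$ independently and uniformly in $\{1,\dots,\lambda b^j\}^3$. For a finger $F\subseteq K$, define
$$Q_0=\lambda z(F),\qquad Q_j=\lambda z(F)+\xi_{K,j}\ \ (1\le j<j(K)),\qquad Q_{j(K)}=\lambda z(K)+\xi_{K,j(K)}.$$
Pass from $Q_{j-1}$ to $Q_j$ by changing the three coordinates in order. This gives integer points $P_0,\dots,P_n$ with $n=3j(K)$. Each $P_t$ is within $C\lambda b^{\lceil t/3\rceil}$ of $P_0$.

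Introduce the offsets
$$a=\tfrac17(1,2,3),\qquad o_t=\tau_t(1,1,1),\qquad\tau_t=\tfrac1{20}\left(1-\tfrac t{3J}\right).$$
The *wire* of $F$ is the polygonal path with vertices, numbered from $0$ to $2n$,
$$P_0+a,\quad P_0+o_1,\quad P_1+o_1,\quad P_1+o_2,\quad\dots,\quad P_n+o_n.$$
Its segment from $P_{t-1}+o_t$ to $P_t+o_t$ is the *rod of index* $t$. The intervening segment based at $P_t$ is the *connector of index* $t$, for $0\le t<n$. All wires of a cluster end at the same point.

Place each $v\notin U$ at $\lambda z(v)+a$. Place each $v\in F$ at the wire vertex numbered
$$\min\{2n,\;B-\operatorname{dist}_G(v,W)\}.$$

Because $B\ge2n$, every far edge collapses to the common endpoint of its cluster's wires. Every edge within a finger lies on a single rod or connector. An edge leaving $U$ starts at wire vertex $0$, and its other endpoint is within folded distance $b^2$ of the root.

Thus every remaining element lies on a *grid piece*, meaning a segment from $\lambda z+a$ to $\lambda z'+a$ with $|z-z'|_\infty\le1$. Assign each element to a rod, connector or grid piece containing it. Each of these pieces receives at most $b^{O(1)}$ elements, and the drawing lies in a cube of side $C\lambda S$.

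**Step 3: few pieces are near one another.** Put $\sigma=1/(1000J)$, and call two sets *near* if their distance is at most $4\sigma$.

A grid piece is never near a rod or a connector of positive index. Every point of the latter has two coordinates, say $x_1,x_2$, congruent modulo $1$ to a common $\tau\in[0,1/20]$. Along a grid piece, one of $x_1$, $x_2$, $x_1\pm x_2$ is constant and congruent to its value at $a$. The two values of this linear form differ by at least $1/7-1/20$ modulo $1$.

Grid pieces and connectors of index $0$ are near one another only when their cells are a bounded distance apart. This accounts for $b^{O(1)}$ neighbors per piece.

Distinct offsets $\tau_t$ differ by at least $1/(60J)>4\sigma$. Comparing coordinates modulo $1$ therefore gives the following.

- Two rods are near only if they have the same index and lie on the same line.
- A rod of index $t$ is near a connector only if the connector has index $t-1$ or $t$ and its base lies on the line through $P_t$ along the rod's axis.
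- Two connectors are near only if they have the same base and their indices differ by at most one.

Hence, if wire pieces of indices $t$ and $t'$ are near, then $|t-t'|\le1$. Moreover, the point $P'_{t'}$ of the second wire lies on an axis-parallel line through $P_t$, within $C\lambda b^{j+1}$ of $P_t$, where $j=\lceil t'/3\rceil$.

Fix $t'$, an integer point $P$ of the enclosing cube, and an axis-parallel line $L$ through $P$. We show that at most $b^{O(1)}$ wires have $P'_{t'}\in L$ within $C\lambda b^{j+1}$ of $P$. The root cell of any such wire is within $Cb^{j+1}$ of $P/\lambda$. For $j\le2$, there are only $b^{O(1)}$ such roots.

For $j\ge3$, the wire's cluster contains an edge longer than $b^{j-1}$. A path from the root reaches an endpoint of such an edge using at most $b$ edges, each of length at most $b^{j-1}$. That endpoint lies in a folded box of side $Cb^{j+3}$ determined by $P$.

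By (S1), the expected number of such edges with an endpoint in the box is at most
$$Cb^{3j+9}Ab^{(j-1)(3-\alpha)}\le b^{O(1)}b^{(6-\alpha)j}.$$
By Chernoff's bound, whp their number is at most $b^{O(1)}\max\{1,b^{(6-\alpha)j}\}$ for all $P$ and $j$. Each such edge accounts for at most $q$ candidate wires.

Now condition on $G$. The coordinates of $P'_{t'}$ are independent, and each is uniform on at least $\lambda b^{j-1}$ values. A candidate wire thus has $P'_{t'}\in L$ with probability at most $(\lambda b^{j-1})^{-2}$. The expected number that do is at most
$$b^{O(1)}\,\frac{\max\{1,b^{(4-\alpha)j}\}}{\lambda^2}\le b^{O(1)},$$
by the choice of $\lambda$.

Clusters contribute independently, each at most $q$. Chernoff's bound and a union bound over the polynomially many triples $(t',P,L)$ prove the assertion. We can therefore fix the wires so that every element is near at most $m=b^{O(1)}$ others.

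**Step 4: removing the remaining overlaps.** Move each node independently and uniformly within a ball of radius $\sigma$. Elements that were not near remain at least $2\sigma$ apart.

Suppose two disjoint elements end up closer than $\sigma'$. Write the closest point of the first as a convex combination of its nodes. One weight is at least $1/2$, so the corresponding node is within $2\sigma'$ of the affine hull of the other nodes of the two elements. This hull has dimension at most two, so the event has probability at most $C\sigma'/\sigma$.

Each such event for a near pair shares nodes with at most $4(\Delta+1)m$ others. The Lovász local lemma states that events of probability at most $p$, each mutually independent of all but $D$ others, can all be avoided if $ep(D+1)\le1$. It applies with $\sigma'=c\sigma/((\Delta+1)m)$, and yields a straight-line layout with clearance at least $b^{-O(1)}$.

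Rescaling to the unit cube gives, whp,
$$d^*(G,0)\ge\frac{b^{-O(1)}}{\lambda S}=N^{-\theta-O(1/J)}.$$
Since $J$ is arbitrary, this matches Section S5 and completes the proof of Theorem 1(c). ∎
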